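# Estimating a multifractal scaling function beyond the critical order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an estimator of the scaling function of a log-infinitely divisible multifractal measure or random walk, based on $n$ observations of one path on a fixed interval. The usual estimators are inconsistent above a critical order. Under an exponential moment condition on the generator, ours converges at every order at the rate $n^{-1/2}$, up to a logarithmic factor, and satisfies a central limit theorem with a model-free standardization. No estimator can improve on $n^{-1/2}$, even in the log-normal model.

## 1. Introduction

Multiplicative cascades were introduced to describe intermittency in turbulence; see Kolmogorov (1962), Mandelbrot (1974) and Kahane (1985). Stationary versions were developed by Bacry, Delour and Muzy (2001), Barral and Mandelbrot (2002) and Bacry and Muzy (2003), and are also used for the volatility of asset prices. Such a model is a random measure $M$ whose finite moments are exact powers of the scale:

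$$\mathbb E\big(M([0,t])^q\big)\propto t^{\zeta(q)}.\tag{1}$$

The concave function $\zeta$ is the *scaling function*. Competing specifications, such as the log-normal and log-Poisson models, differ most visibly at large $q$.

Suppose that one path is observed on $[0,1]$ at the times $i/n$. The classical estimator reads $\zeta(q)$ off the sum of the $q$th powers of the increments. When $q$ exceeds a critical order $q_*$, a few increments dominate this sum, and the estimator converges to a tangent line of $\zeta$ instead of $\zeta$ itself. This *linearization effect* was proved for cascades on a tree by Molchan (1996) and Ossiander and Waymire (2000), and documented for stationary cascades by Lashermes, Abry and Chainais (2004). Our problem is to determine how accurately $\zeta(q)$ can be estimated from one path, in particular for $q>q_*$, when no parametric form is assumed.

By analyticity, the values of $\zeta$ at small orders determine it in principle. Analytic continuation is unstable, however, and we know of no rate or confidence interval obtained in this way. The established remedy is to observe more paths, as in Mandelbrot (1990), or to let the time span grow, as in Bacry, Gloter, Hoffmann and Muzy (2010). This moves the critical order but does not remove it. The best rates we know of for stationary cascades are those of Ludeña and Soulier (2014). They require at least $2q<q_*$, and on a fixed interval correspond to an error of order

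$$n^{-(1+\zeta(2q)-2\zeta(q))/2}.$$

By concavity, this misses $n^{-1/2}$ by a power of $n$.

We show that neither limitation is intrinsic. If $\zeta(2q)$ and $\zeta(-2q)$ are finite, then $\zeta(q)$ can be estimated with an error of order $n^{-1/2}$ times a power of $\log n$. This includes negative orders, orders above $q_*$, and even orders at which the moment in (1) is infinite. We also prove a standardized central limit theorem and a lower bound of order $n^{-1/2}$. For the log-normal model we obtain the exact minimax rate and a consistent specification test.

The starting point is the idea of Aït-Sahalia and Jacod (2011). They remove the few large increments that would dominate a power variation, and then compare what remains at two sampling frequencies. The unknown constants cancel in the ratio and leave a scaling exponent. Their device for the first step is truncation. Here truncation would destroy the scaling, so we instead divide each term by a coarser term located nearby.

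Several ingredients have antecedents. Two-frequency ratios without normalization were used for multifractals by Ossiander and Waymire (2000), Duvernet, Robert and Rosenbaum (2010) and Ludeña and Soulier (2014). Division by a coarser mass is the principle of the multiplier method of Chhabra and Sreenivasan (1991), which is exact for conservative cascades on a known tree. Veneziano and Furcolo (2009) reduce the variance by working on short subrecords, at the price of a bias. Products of small powers come from the multipower variations of Barndorff-Nielsen and Shephard (2004), and our bias correction is a Richardson extrapolation.

A stationary cascade has no tree, so normalized terms are dependent and their means do not scale exactly. Two facts overcome this. First, each element of the underlying noise affects at most two normalized terms, which controls the variance. Second, the bias has an expansion in integer powers of the ratio of the two scales, whatever the generator. It can therefore be removed with universal weights.

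Section 2 sets out the model, and Section 3 contains the estimators and the main results. Technical lemmas are collected in Section 4, and the theorems are proved in Section 5.

## 2. The model

### 2.1. The cascade

We follow Bacry and Muzy (2003), describing their cones as families of intervals. Let $\mathcal J$ be the set of intervals $J=[a,b)$, parametrized by $a$ and the length $\ell=b-a$. For an integral scale $T>0$, put

$$\pi(da,d\ell)=da\,\big(\ell^{-2}1_{\{\ell<T\}}\,d\ell+T^{-1}\delta_T(d\ell)\big).\tag{2}$$

For $y<T$, the intervals longer than $y$ with left endpoint in $da$ have mass $da/y$, and likewise for right endpoints. The intervals containing a given interval $I$ with $|I|\le T$ have mass $\log(T/|I|)$. Dilating time changes only the value of $T$.

The *generator* is an infinitely divisible law with Gaussian variance $\lambda^2$, Lévy measure $F$ and Laplace exponent $\psi$. Let $\Lambda$ be the corresponding independently scattered random measure on $\mathcal J$, so that

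$$\mathbb E\big(e^{z\Lambda(\mathcal A)}\big)=e^{\psi(z)\pi(\mathcal A)}.$$

We set $\zeta(q)=q-\psi(q)$. The following assumption is in force throughout.

**Assumption 1.** We have $\psi(1)=0$, and $\zeta(s)>1$ for some $s>1$.

For a constant $\sigma>0$, define

$$M(dt)=\sigma^2\lim_{l\to0}\exp\big(\Lambda(\{J:t\in J,\ |J|>l\})\big)\,dt.\tag{3}$$

We use these results of Bacry and Muzy (2003). The limit exists almost surely, the mass of each bounded interval converges in $L^1$, and it has a finite moment of order $s$. The measure $M$ is stationary. For $0<\delta\le1$,

$$\big(M([0,\delta t])\big)_{t\le T}\ \overset{\mathcal L}{=}\ \delta e^{\Omega_\delta}\big(M([0,t])\big)_{t\le T},\qquad \mathbb E\big(e^{z\Omega_\delta}\big)=\delta^{-\psi(z)},\tag{4}$$

where $\Omega_\delta$ is independent of $M$. This gives (1).

The critical order $q_*$ is the positive solution of $q\psi'(q)-\psi(q)=1$, when there is one. In the log-normal case $F=0$, we have $\psi(q)=\lambda^2q(q-1)/2$ with $\lambda^2<2$, and $q_*=\sqrt2/\lambda$.

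The *multifractal random walk* is $X_t=W_{M([0,t])}$, where $W$ is a Brownian motion independent of $\Lambda$. Its absolute moment of order $q$ scales with exponent $\zeta(q/2)$.

### 2.2. Observations and assumptions

Put $\Delta_n=1/n$. We observe either $M([0,i\Delta_n])$ or $X_{i\Delta_n}$, for $i=0,\dots,n$, and write accordingly

$$Y(t,h)=M((t,t+h])\qquad\text{or}\qquad Y(t,h)=(X_{t+h}-X_t)^2.$$

All results hold for both schemes. The parameters $\psi$, $T$ and $\sigma$ are unknown. For $P>0$ we consider the following condition.

**Assumption 2($P$).** Both $\psi(P)$ and $\psi(-P)$ are finite.

This is a condition on the generator, and it does not require $M$ to have a moment of order $P$. It holds for all $P$ whenever $F$ has bounded support, and so for the log-normal and log-Poisson models. It excludes non-Gaussian log-stable generators.

For uniform statements we let $\mathcal S(P,A)$, with $A\ge1$, be the class of models such that

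$$\psi(P)\le A,\qquad\psi(-P)\le A,\qquad T\ge1/A,\qquad \mathbb E\Big(\big(M([0,T])/(\sigma^2T)\big)^{1+1/A}\Big)\le A.$$

The last expectation depends only on $\psi$. Every model satisfying Assumptions 1 and 2($P$) belongs to $\mathcal S(P,A)$ for some $A$.

## 3. The estimators

### 3.1. Normalized power variations

Fix $q\ne0$ and an integer $m>4|q|$. We spread the power $q$ over $m$ separated increments:

$$\Pi_q(t,h)=\prod_{j=0}^{m-1}Y(t+2jh,h)^{q/m}.$$

The tuning sequences are

$$r_n=\lceil\log n\rceil,\qquad K_n=r_n^4,\qquad u_n=2mK_n\Delta_n,\qquad N_n=\Big\lfloor\frac{n}{12mr_nK_n}\Big\rfloor,$$

and $n$ is always assumed large. The interval $[0,1]$ contains the $2r_nN_n$ disjoint windows

$$E_i=(t_i-u_n,t_i+2u_n],\qquad t_i=(3i-2)u_n.$$

We use the sampling intervals $k\Delta_n$, where $k$ runs through the $2r_n$ integers

$$\mathcal K_n=\{j^2,\,2j^2:1\le j\le r_n\}.$$

The windows are divided, in any deterministic way, into groups $\mathcal I_k$, $k\in\mathcal K_n$, each of size $N_n$. The normalized power variations and their two-frequency ratios are

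$$B(q,k)_n=\sum_{i\in\mathcal I_k}\frac{\Pi_q(t_i,k\Delta_n)}{\Pi_q(t_i+u_n,K_n\Delta_n)},\qquad S(q,j)_n=\frac{B(q,2j^2)_n}{B(q,j^2)_n}.\tag{5}$$

Each ratio approximates $2^{\zeta(q)}$, with a bias of order $j^2/K_n$. We extrapolate to $j=0$ by setting

$$\widehat\zeta_n(q)=\sum_{j=1}^{r_n}w_j\log_2S(q,j)_n,\qquad w_j=2(-1)^{j-1}\binom{2r_n}{r_n+j}\Big/\binom{2r_n}{r_n}.\tag{6}$$

None of these choices depends on the model. They are designed for the asymptotic theory, and we make no claim about finite samples.

### 3.2. Asymptotic behavior

We begin with the rate of convergence.

**Theorem 1.** *Let $p\in(1,2]$ and $\gamma=\psi(pq)/p-\psi(q)$. Uniformly over $\mathcal S(p|q|,A)$,*

$$\frac{n^{1-1/p}}{(\log n)^{4+4\gamma}}\,\big(\widehat\zeta_n(q)-\zeta(q)\big)\ \overset{\mathbb P}{\longrightarrow}\ 0.$$

On this class $0\le\gamma\le2A$. With $p=2$ the rate is $n^{-1/2}$ up to a logarithmic factor, and $q_*$ plays no role.

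The intuition is as follows. An ordinary power variation carries the multipliers of all scales between $\Delta_n$ and $T$, which inflate its relative variance by the factor $n^{\psi(2q)-2\psi(q)}$. In (5) only the scales between $\Delta_n$ and $K_n\Delta_n$ contribute in this way, so $n$ is replaced by $K_n$ in that factor. The extrapolation is what allows $K_n$ to be as small as a power of $\log n$.

For confidence intervals we need a standardized central limit theorem. Below, $B(2q,k)_n$ is computed with the same $m$ as $B(q,k)_n$.

**Theorem 2.** *Suppose that Assumption 2($P$) holds for some $P>2|q|$, and that $\psi$ is not identically zero. Put*

$$V_n(q)=\frac1{(\log2)^2}\sum_{j=1}^{r_n}w_j^2\left(\frac{B(2q,j^2)_n}{B(q,j^2)_n^2}+\frac{B(2q,2j^2)_n}{B(q,2j^2)_n^2}\right).$$

*Then*

$$\frac{\widehat\zeta_n(q)-\zeta(q)}{\sqrt{V_n(q)}}\ \overset{\mathcal L}{\longrightarrow}\ \mathcal N(0,1).$$

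*Moreover, $nV_n(q)\to\infty$ in probability, and $nV_n(q)=O_{\mathbb P}((\log n)^C)$ for some $C$.*

As in Aït-Sahalia and Jacod (2011), the standardization requires only the same variations with the power doubled.

### 3.3. The log-normal case and optimality

The slope of $\zeta$ at the origin needs no extrapolation. With $n'=\lfloor n/3\rfloor$, put

$$\widehat h_n=\frac1{n'}\sum_{i=0}^{n'-1}\log_2\frac{Y((3i+1)\Delta_n,2\Delta_n)}{Y(3i\Delta_n,\Delta_n)}.$$

This is a version of the log-cumulant statistic of Delour, Muzy and Arnéodo (2001).

**Theorem 3.** *On $\mathcal S(P,A)$, and for $n\ge4A$, the estimator $\widehat h_n$ is unbiased for $\zeta'(0)$. Its variance is at most $C/n$, where $C$ depends only on $P$ and $A$.*

In the log-normal model $\zeta'(0)=1+\lambda^2/2$. Hence $\lambda^2$, and every $\zeta(q)$, can be estimated at the rate $n^{-1/2}$. This cannot be improved.

**Theorem 4.** *Let $q\notin\{0,1\}$, $T>0$, $\sigma_0>0$ and $0<\lambda_0<1/\sqrt2$. There are $c>0$ and a sequence $(\lambda_n,\sigma_n)\to(\lambda_0,\sigma_0)$ with the following property. For all large $n$, every estimator $\widetilde\zeta_n$ satisfies*

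$$\mathbb P\big(|\widetilde\zeta_n-\zeta(q)|\ge c/\sqrt n\big)\ge1/4$$

*in at least one of the log-normal models with parameters $(\lambda_0,\sigma_0,T)$ and $(\lambda_n,\sigma_n,T)$.*

For $\lambda^2\le1/2$, the normalized total mass has second moment $\int_0^1\int_0^1|t-s|^{-\lambda^2}ds\,dt\le8/3$. These models therefore belong to $\mathcal S(P,A)$ when $A$ is large enough.

It follows that the minimax rate over $\mathcal S(2|q|,A)$ is $n^{-1/2}$ up to a power of $\log n$, and exactly $n^{-1/2}$ over its log-normal subclass. We have not determined whether a logarithmic factor is necessary in the nonparametric case.

### 3.4. The log-normal null hypothesis

We now test $H_0:F=0$ against $H_1:F\neq0$. Choose distinct orders $q_1,q_2\notin\{0,1\}$, and put

$$D_n(q)=\widehat\zeta_n(q)-q+(\widehat h_n-1)q(q-1).$$

With $z_a$ the upper $a$-quantile of $\mathcal N(0,1)$, we use the critical region

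$$C_n=\bigcup_{j=1,2}\Big\{|D_n(q_j)|>z_{a/4}\sqrt{V_n(q_j)}\Big\}.$$

**Theorem 5.** *Suppose that Assumption 2($P$) holds for some $P>2\max(|q_1|,|q_2|)$, and that $\psi$ is not identically zero. Then $\limsup_n\mathbb P(C_n)\le a$ if $F=0$, and $\mathbb P(C_n)\to1$ if $F\ne0$.*

## 4. Technical results

In this section the model belongs to $\mathcal S(P,A)$, and we take $\sigma=1$, since $\sigma$ cancels from all statistics. The positive constants $c$ and $C$ depend only on $P$, $A$ and $m$.

Convexity gives $|\psi'(0)|\le A/P$. Also,

$$\psi(P)+\psi(-P)=\lambda^2P^2+2\int(\cosh Pv-1)\,F(dv).$$

Consequently

$$|\psi'(0)|+\lambda^2+\int_{|v|\le1}v^2F(dv)+\int_{|v|>1}e^{P|v|}F(dv)\le C.\tag{7}$$

For $\mathcal A\subset\mathcal J$, let $M^{\mathcal A}$ be defined as in (3) from the intervals of $\mathcal A$ alone. Then $M^{\mathcal A}(I)$ is the conditional expectation of $M(I)$ given the restriction of $\Lambda$ to $\mathcal A$. When $\pi(\mathcal B)<\infty$, we take a càdlàg version of

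$$\omega^{\mathcal B}(t)=\Lambda(\{J\in\mathcal B:t\in J\})=\Lambda(\{J\in\mathcal B:a\le t\})-\Lambda(\{J\in\mathcal B:b\le t\}).\tag{8}$$

If moreover $\mathcal B$ is disjoint from $\mathcal A$ and its lengths are bounded below, then

$$M^{\mathcal A\cup\mathcal B}(dt)=e^{\omega^{\mathcal B}(t)}M^{\mathcal A}(dt).\tag{9}$$

Indeed, this holds for the approximations in (3). It passes to the limit because, by independence, $M^{\mathcal A}$ almost surely does not charge the countably many discontinuities of $\omega^{\mathcal B}$.

We write $\operatorname{osc}f=\sup f-\inf f$. Since $\omega^{\mathcal B}$ vanishes at $-\infty$, we have $\sup|\omega^{\mathcal B}|\le\operatorname{osc}\omega^{\mathcal B}$.

### 4.1. Moment estimates

**Lemma 1.** *If $\pi(\mathcal B)\le D$, then $\mathbb E\exp(P\operatorname{osc}\omega^{\mathcal B})$ is bounded by a constant depending only on $P$, $A$ and $D$.*

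*Proof.* Split $\Lambda$ into its atoms of size $|v|>1$ and an independent remainder. Each atom contributes at most $|v|$ to the oscillation, and

$$\mathbb E\exp\Big(P\sum|v|\Big)\le\exp\Big(D\int_{|v|>1}e^{P|v|}F(dv)\Big).$$

For the remainder, each of the last two terms in (8) is a deterministic time change of a Lévy process, run for a time at most $D$. This process has jumps bounded by $1$, and its characteristics are bounded by (7). The Doob and Cauchy–Schwarz inequalities finish the proof. ∎

Negative moments of cascades are studied by Molchan (1996) and Barral and Jin (2014). We need a uniform bound, and adapt the usual recursive argument. By dilation, the law of

$$Z=l^{-1}M^{\{|J|<l\}}([0,l])$$

is the same for all $T$ and all $l\le T$.

**Lemma 2.** *We have $\mathbb E(Z^{-P})\le C$.*

*Proof.* Take $l=T=1$. Then $\mathbb EZ=1$ and $\mathbb EZ^{1+1/A}\le A$, so Hölder's inequality gives $\mathbb P(Z>1/2)\ge c$.

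Cut $[0,1]$ into $2k-1$ equal cells and keep every other one. Apply (9) to the intervals that meet $[0,1]$ and have length in $[1/(2k-1),1)$. This gives

$$Z\ge\Gamma_k\max(Z_1,\dots,Z_k),$$

where the variables on the right are independent, the $Z_i$ are copies of $Z$, and $0<\Gamma_k\le1$. By Lemma 1, $\mathbb E\Gamma_k^{-P}\le C_k$. Thus

$$\mathbb P(Z\le\varepsilon)\le(1-c)^k+C_k(2\varepsilon)^P.$$

We can therefore choose $\varepsilon$, depending only on $P$ and $A$, such that $C_2\,\mathbb P(Z\le\varepsilon)\le1/2$.

Put $U=Z^{-P}\wedge R$ and $U_i=Z_i^{-P}\wedge R$. Since $U\le\Gamma_2^{-P}\min(U_1,U_2)$,

$$\mathbb EU\le C_2\big(\varepsilon^{-P}+\mathbb P(Z\le\varepsilon)\,\mathbb EU\big).$$

Hence $\mathbb EU\le2C_2\varepsilon^{-P}$, and we let $R\to\infty$. ∎

### 4.2. Dependence between windows

Let $E_1,\dots,E_N$ be disjoint intervals. We call variables $\chi_1,\dots,\chi_N$ *local* if each $\chi_i$ is a function of:

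- the restriction of $\Lambda$ to the intervals having an endpoint in $E_i$;
- a random vector $G_i$, where $G_1,\dots,G_N,\Lambda$ are independent.

The summands in (5) and in $\widehat h_n$ are local. Indeed, an interval with no endpoint in a window either misses it or covers it. By (9), the covering intervals multiply all masses in the window by a common factor, which cancels. For the random walk, the increments used are over disjoint cells. Their squares are thus the masses of those cells multiplied by independent $\chi^2_1$ variables, which form the $G_i$.

The first part of the next lemma is an instance of the variance drop inequality; see Madiman and Barron (2007).

**Lemma 3.** *Square-integrable local variables satisfy*

$$\operatorname{Var}\Big(\sum_i\chi_i\Big)\le2\sum_i\operatorname{Var}(\chi_i).\tag{10}$$

*Local variables with $\|\chi_i\|_p\le D$ for some $p\in(1,2]$ satisfy*

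$$\mathbb E\Big|\frac1N\sum_i(\chi_i-\mathbb E\chi_i)\Big|\le4DN^{1/p-1}.\tag{11}$$

*Proof.* Classify the intervals according to the set of windows containing their endpoints. The restrictions of $\Lambda$ to these classes, together with the $G_i$, form a finite independent family. An interval has two endpoints, so each member of the family enters at most two of the $\chi_i$.

Write the Hoeffding decompositions $\chi_i-\mathbb E\chi_i=\sum_{S\ne\emptyset}\chi_{i,S}$ with respect to this family. Terms with different $S$ are orthogonal. For each $S$, at most two of the $\chi_{i,S}$ are nonzero. This proves (10).

For (11), split $\chi_i$ according to whether $|\chi_i|\le DN^{1/p}$. By (10), the bounded parts contribute at most $\sqrt2DN^{1/p-1}$. The other parts have $L^1$ norm at most $DN^{1/p-1}$ before centering. ∎

### 4.3. Expansion of the mean

By (4), stationarity and dilation, we may compute the law of a summand in (5) with the window $(-1,2]$ and $T=4$. Put

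$$I_j=\Big(\frac jm,\frac{2j+1}{2m}\Big],\qquad\Phi_x=\prod_{j=0}^{m-1}\Big(\frac{M(xI_j)}{M(1+I_j)}\Big)^{q/m},\qquad H_q(x)=x^{-\zeta(q)}\,\mathbb E\Phi_x.$$

When $M$ is observed, a summand of $B(q,k)_n$ has the law of $\Phi_x$ with $x=k/K_n$. In the next lemma, $q$ is any real number with $|q|\le P\wedge m$.

**Lemma 4.** (a) *For $0<x\le1/4$, we have $1/C\le H_q(x)\le C$.*

(b) *For each integer $r\ge1$ there is a polynomial $Q_r$ of degree less than $r$ such that*

$$|\log H_q(x)-Q_r(x)|\le(Crx)^r\qquad\text{for }0<x\le1/(Cr).$$

*The constant $C$ does not depend on $r$.*

*Proof.* *Step 1: The value at $x=1/4$.* The $2m$ cells in $\Phi_{1/4}$ have lengths and mutual distances at least $l=1/(8m)$. Their masses under $M^{\{|J|<l\}}$ are therefore independent. These masses have bounded moments of orders $\pm q/m$, by Jensen's inequality and Lemma 2.

Let $\mathcal B$ consist of the intervals of length at least $l$ that meet $[0,2]$. By (9), they multiply the product by at most $\exp(|q|\operatorname{osc}\omega^{\mathcal B})$. Independence and Lemma 1 give $\mathbb E\Phi_{1/4}\le C$. The same bound holds for $1/\Phi_{1/4}$, so Jensen's inequality gives $\mathbb E\Phi_{1/4}\ge1/C$.

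*Step 2: Isolating the dependence on $x$.* Consider the four families

$$\begin{aligned}\mathcal B_0&=\{a\le0,\ 2x<b\le1\},&\mathcal B_1&=\{0<a\le x,\ 2x<b\le1\},\\ \mathcal B_2&=\{0<a\le x,\ b>1\},&\mathcal B_3&=\{x<a\le1/2,\ b>1\},\end{aligned}$$

and let $\mathcal A$ be the complement of their union. Define a random measure $\rho$ on $[0,2)$ by $\rho(I)=x^{-1}M^{\mathcal A}(xI)$ for $I\subset[0,1)$, and $\rho(I)=M^{\mathcal A}(I)$ for $I\subset[1,2)$.

The law of $\rho$ does not depend on $x$. To see this, note that the intervals of $\mathcal A$ affecting $\rho$ fall into four disjoint classes:

- Those with $-x<a<b\le2x$ act only on $[0,1)$. After rescaling, their intensity is free of $x$.
- Those with $a\le-x$ and $0<b\le2x$ act only on $[0,1)$, through $s=b/x$. The intensity of $s$ is $ds/(1+s)$.
- Those with $a\le0$ and $b>1$ multiply $\rho$ by a constant on $[0,1)$. Neither this constant nor their action on $[1,2)$ involves $x$.
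- Those with $a>1/2$ act only on $[1,2)$, without involving $x$.

The family $\mathcal B_0$ has mass $\log(1/(2x))$. It multiplies $\Phi_x$ by the independent factor $e^{q\Lambda(\mathcal B_0)}$, whose mean is $(2x)^{-\psi(q)}$.

In the new coordinates, an interval of $\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3$ acts on a set $[s,b)$ with $(s,b)\in[0,1]\times[1,2]$. By (2), the intensity of $(s,b)$ is the image under $b\mapsto b\wedge2$ of

$$\Big(\frac1{2-s}-\frac x{1-xs}\Big)ds\,\delta_1(db)+\frac{x\,ds\,db}{(b-xs)^2}+\delta_1(ds)\Big(\frac1{b-1/2}-\frac1{b-x}\Big)db,\tag{12}$$

where $b$ ranges over $[1,\infty)$. Call this image $\tau_x$. Formula (12) also defines complex measures $\tau_z$, holomorphic in $z$ for $|z|\le1/4$. In total variation norm,

$$\tau_0\ge0,\qquad\|\tau_0\|\le C,\qquad\|\tau_z-\tau_0\|\le C|z|.\tag{13}$$

Let $\xi_x$ be the field $\omega^{\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3}$ in the new coordinates. It is independent of $\rho$. With $\phi(\rho)=\prod_j(\rho(I_j)/\rho(1+I_j))^{q/m}$, we have shown that

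$$H_q(x)=2^{-\psi(q)}\,\mathbb E\phi(e^{\xi_x}\rho).\tag{14}$$

Moreover,

$$e^{-|q|\operatorname{osc}\xi_x}\phi(\rho)\le\phi(e^{\xi_x}\rho)\le e^{|q|\operatorname{osc}\xi_x}\phi(\rho).\tag{15}$$

By Lemma 1 and Jensen's inequality, $H_q(x)$ lies between $c\,\mathbb E\phi(\rho)$ and $C\,\mathbb E\phi(\rho)$. Together with Step 1, this proves (a), and also that $\mathbb E\phi(\rho)<\infty$.

*Step 3: Discretization.* For a large integer $\nu$, replace $\xi_x(t)$ by $\xi_x(\lceil\nu t\rceil/\nu)$ on the $2m$ cells. By right continuity and the domination in (15), the expectation in (14) is recovered as $\nu\to\infty$. Polynomials of bounded degree that are bounded on an interval form a relatively compact set. It is therefore enough to prove (b) after discretization, with $C$ independent of $\nu$.

The discretized field has the law of

$$\sum_{i=1}^dL^i_{\theta_i(x)}1_{A_i}.$$

Here the $L^i$ are independent Lévy processes with exponent $\psi$, the sets $A_i$ do not depend on $x$, and the $\theta_i(z)$ are the $\tau_z$-measures of the blocks of a finite partition. By (13), $\|\theta(z)-\theta(0)\|_1\le C|z|$. Put

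$$f(y)=\mathbb E\phi\big(e^{\sum_iy_i1_{A_i}}\rho\big),\qquad g(\theta)=\mathbb Ef(L^1_{\theta_1},\dots,L^d_{\theta_d}).$$

We must expand $\log g(\theta(x))$.

*Step 4: Derivatives of $g$.* We claim that, on $\mathbb R_+^d$,

$$|\partial_{i_1}\cdots\partial_{i_k}g|\le(Ck^2)^k\,g\qquad\text{for all }k\ge1.\tag{16}$$

For real $y$ and $h$, the argument for (15) gives

$$f(y+h)\le e^{|q|\|h\|_1}f(y).\tag{17}$$

Now let $y$ be complex, with $\|\operatorname{Im}y\|_1<1$. The mass of each cell under $e^{\sum_i y_i1_{A_i}}\rho$ lies in the sector $|\arg|\le1$. Its modulus is between $\cos1$ and $1$ times the corresponding mass at $\operatorname{Re}y$. Thus $f$ is holomorphic on this tube, and $|f(y)|\le Cf(\operatorname{Re}y)$ there.

Say that a function has type $(D,\eta)$ if it is holomorphic on $\{\|\operatorname{Im}y\|_1<\eta\}$ and bounded there by $Df(\operatorname{Re}y)$. The generator of $L^i$ is

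$$\mathcal G_iu(y)=\psi'(0)\partial_iu(y)+\tfrac12\lambda^2\partial_i^2u(y)+\int\big(u(y+ve_i)-u(y)-v\partial_iu(y)\big)F(dv).$$

Let $u$ have type $(D,\eta)$, and let $0<\delta<\eta\le1$. By Cauchy's estimates and (17), $\partial_iu$ and $\partial_i^2u$ have type $(CD\delta^{-2},\eta-\delta)$. The same is true of $\mathcal G_iu$: use Taylor's formula for $|v|\le1$ and (17) for $|v|>1$, and then apply (7).

Iterating $k$ times with $\delta=1/(2k)$ gives

$$|\mathcal G_{i_1}\cdots\mathcal G_{i_k}f|\le(Ck^2)^kf\qquad\text{on }\mathbb R^d.$$

All these functions and their derivatives are $O(e^{P\|y\|_1})$, and $\mathbb E\sup_{s\le t}e^{P|L^i_s|}<\infty$ as in Lemma 1. Dynkin's formula therefore shows that $g$ has continuous derivatives

$$\partial_{i_1}\cdots\partial_{i_k}g(\theta)=\mathbb E\big(\mathcal G_{i_1}\cdots\mathcal G_{i_k}f(L^1_{\theta_1},\dots,L^d_{\theta_d})\big).$$

This proves (16).

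*Step 5: Taylor expansion.* By (16) with $k=1$, we have $g\le Cg(\theta(0))$ on the segment from $\theta(0)$ to $\theta(x)$. Taylor's formula on this segment gives

$$\frac{g(\theta(x))}{g(\theta(0))}=\Theta(x)+R(x),\qquad\Theta(z)=1+\sum_{k=1}^{r-1}\frac{D^kg(\theta(0))\,[\theta(z)-\theta(0)]^{\otimes k}}{k!\,g(\theta(0))}.$$

Use (16) and $k!\ge(k/e)^k$. For some $C_1\ge1$, the $k$th term is bounded by $(C_1k|z|)^k$, and $|R(x)|\le(C_1rx)^r$.

Put $\delta=1/(4C_1r)$. On $|z|\le\delta$ the function $\Theta$ is holomorphic and $|\Theta-1|\le1/3$, so $|\log\Theta|\le1/2$. For $0<x\le\delta/2$, the Taylor polynomial of $\log\Theta$ of degree $r-1$ therefore has error at most $(x/\delta)^r$. On the same range $|R|\le1/4$, so $|\log(\Theta+R)-\log\Theta|\le3|R|$. The total error is at most $(8C_1rx)^r$, which proves (b). ∎

## 5. Proofs of the theorems

We omit the index $n$ from $r_n$, $K_n$ and $N_n$.

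### 5.1. Proof of Theorem 1

Let $\chi_i$ denote the summand in (5) for the window $E_i$, and let $\mu_k$ be its mean when $i\in\mathcal I_k$. For $1\le s\le p$,

$$\mathbb E\chi_i^s=\kappa_s\,x^{\zeta(sq)}H_{sq}(x),\qquad x=k/K.\tag{18}$$

Here $\kappa_s=1$ when $M$ is observed. For the random walk,

$$\kappa_s=\big(\mathbb E|G|^{2sq/m}\;\mathbb E|G|^{-2sq/m}\big)^m$$

with $G$ standard normal, and this is finite because $2p|q|<m$.

Put

$$\varepsilon_k=\frac{B(q,k)_n}{N\mu_k}-1,\qquad c_{2j^2}=\frac{w_j}{\log2},\qquad c_{j^2}=-\frac{w_j}{\log2}.$$

Then

$$\widehat\zeta_n(q)-\zeta(q)=b_n+\sum_{k\in\mathcal K_n}c_k\log(1+\varepsilon_k),\qquad b_n=\sum_{k\in\mathcal K_n}c_k\log\mu_k-\zeta(q).\tag{19}$$

If $Q$ is a polynomial of degree less than $r$, the difference of order $2r$ of $j\mapsto Q(j^2)$ vanishes. That is,

$$\sum_{j=-r}^r(-1)^j\binom{2r}{r+j}Q(j^2)=0,\qquad\text{or equivalently}\qquad\sum_{j=1}^rw_jQ(j^2)=Q(0).$$

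In particular $\sum_jw_j=1$, so (18) yields

$$b_n=\sum_{j=1}^rw_j\big(\log_2H_q(2j^2/K)-\log_2H_q(j^2/K)\big).$$

The polynomial of Lemma 4(b) contributes nothing to this sum. Since $|w_j|\le2$ and $2j^2/K\le2/r^2$, we obtain

$$|b_n|\le Cr(C/r)^r=o(1/n).\tag{20}$$

By (18) and Lemma 4(a), $\|\chi_i\|_p/\mu_k\le Cx^{-\gamma}\le CK^\gamma$. Since $N\ge cn/r^5$, inequality (11) gives

$$\sum_k\mathbb E|\varepsilon_k|\le CrK^\gamma N^{1/p-1}\le Cr^{7/2+4\gamma}\,n^{1/p-1}.$$

Thus $\max_k|\varepsilon_k|\le1/2$ with probability tending to $1$. On that event $|\log(1+\varepsilon_k)|\le2|\varepsilon_k|$. All these bounds are uniform over the class, and the result follows from (19) and (20). ∎

### 5.2. Proof of Theorem 2

Choose $p\in(2,4]$ with $p|q|\le P$ and $2p|q|<m$. Then (18) holds for $1\le s\le p$.

*Step 1: An independent factor in each window.* Let $i\in\mathcal I_k$ and $x=k/K$. In the coordinates where $E_i=(-1,2]$, put

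$$\mathcal P_i=\{-1<a\le0,\ 2x<b\le1\},\qquad\text{so that}\quad\pi(\mathcal P_i)=\log\frac{1+2x}{4x}.$$

These intervals lie inside $E_i$. They cover all cells in the numerator of $\chi_i$ and miss all cells in its denominator. Hence

$$\chi_i/\mu_k=R_i\Psi_i,\qquad R_i=\exp\big(q\Lambda(\mathcal P_i)-\psi(q)\pi(\mathcal P_i)\big).$$

The $R_i$ are independent of one another and of the whole family $(\Psi_i)$. The $\Psi_i$ are local, and $\mathbb ER_i=\mathbb E\Psi_i=1$.

For $1\le s\le p$, the moment $\mathbb ER_i^s$ is of exact order $x^{s\psi(q)-\psi(sq)}$. By (18), so is $\mathbb E(\chi_i/\mu_k)^s$. We have $1/K\le x\le2/r^2$, and $\psi(2q)>2\psi(q)$ by strict convexity. Therefore

$$\mathbb E\Psi_i^p\le C,\qquad\mathbb ER_i^p\le r^C,\qquad\min_i\mathbb ER_i^2\to\infty.\tag{21}$$

*Step 2: Linearization.* Write $a_i=c_k/N$ for $i\in\mathcal I_k$, and put

$$v_n=\sum_ia_i^2\,\mathbb ER_i^2\;\mathbb E\Psi_i^2.$$

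Since $w_1\ge1$, we have $cr^5/n\le v_n\le r^C/n$. By (10), $\sum_k\mathbb E\varepsilon_k^2\le r^C/n$. So (19) and (20) give

$$\widehat\zeta_n(q)-\zeta(q)=\sum_ia_i(R_i-1)\Psi_i+\sum_ia_i(\Psi_i-1)+o_{\mathbb P}(\sqrt{v_n}).$$

By (10) and (21), the second sum has variance at most $C\sum_ia_i^2=o(v_n)$.

*Step 3: Asymptotic normality.* Given $(\Psi_i)$, the terms of the first sum are independent and centered. Their total variance is $\sum_ia_i^2(\mathbb ER_i^2-1)\Psi_i^2$. Applying (11) with exponent $p/2$ in each of the $2r$ groups gives

$$\max_k\Big|\frac1N\sum_{i\in\mathcal I_k}(\Psi_i^2-\mathbb E\Psi_i^2)\Big|\overset{\mathbb P}{\longrightarrow}0.$$

Since $\mathbb E\Psi_i^2\ge1$, the conditional variance is $v_n(1+o_{\mathbb P}(1))$. Also,

$$\sum_i\mathbb E|a_i(R_i-1)\Psi_i|^p\le r^Cn^{1-p}=o(v_n^{p/2}).$$

Lyapunov's theorem, applied conditionally, shows that $(\widehat\zeta_n(q)-\zeta(q))/\sqrt{v_n}$ converges in law to $\mathcal N(0,1)$.

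*Step 4: Standardization.* Apply (11) with exponent $p/2$ to the variables $\chi_i^2/\mathbb E\chi_i^2$, whose $L^{p/2}$ norms are at most $r^C$. This gives

$$\max_k\left|\frac{B(2q,k)_n}{\mathbb EB(2q,k)_n}-1\right|\overset{\mathbb P}{\longrightarrow}0.$$

Since also $\max_k|\varepsilon_k|\to0$ in probability, $V_n(q)/v_n\to1$ in probability. All the claims follow. ∎

### 5.3. Proof of Theorem 3

By (4), the law of each summand may be computed with $\Delta_n=1$ and $T=4$. Each of the two masses then has a bounded mean. By (9) and Lemmas 1 and 2, it also has a bounded moment of order $-P$. Hence the summands have bounded second moments, and (10) gives the variance bound.

For the mean, apply (4) with $\delta=1/2$ and $t=2\Delta_n$. Since $\mathbb E\Omega_{1/2}=\psi'(0)\log2$,

$$\mathbb E\log_2M([0,2\Delta_n])-\mathbb E\log_2M([0,\Delta_n])=1-\psi'(0)=\zeta'(0).$$

For the random walk, the two additional terms $\mathbb E\log_2G^2$ cancel. ∎

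### 5.4. Proof of Theorem 4

The observations of $X$ can be simulated from those of $M$, so it suffices to treat the latter. For $\varepsilon>0$, put

$$\lambda_n=\lambda_0+\varepsilon/\sqrt n,\qquad\sigma_n^2=\sigma_0^2\,(nT)^{(\lambda_n^2-\lambda_0^2)/2}.$$

Then $\sigma_n\to\sigma_0$, and the two values of $\zeta(q)$ differ by at least $|q(q-1)|\lambda_0\varepsilon/\sqrt n$. We show that, for large $n$, the total variation distance between the two laws of the observations is at most $C\varepsilon$, with $C$ depending only on $\lambda_0$. The theorem then follows from the usual two-point argument, on taking $C\varepsilon\le1/2$.

*Step 1: An interpolating family.* Write $\Lambda=\lambda\mathcal W-\lambda^2\pi/2$, where $\mathcal W$ is a white noise on $L^2(\pi)$. Let $\Delta_n<T$ and $D_i=((i-1)\Delta_n,i\Delta_n]$. We keep a cutoff $l<\Delta_n/2$ in (3) and obtain bounds independent of $l$. This suffices, because total variation is lower semicontinuous under convergence in law.

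Let $g_i$ be the indicator of the intervals covering $D_i$. For $t\in(0,1)$, let $f_{i,t}$ be the indicator of the intervals longer than $l$ that contain $(i-1+t)\Delta_n$ but do not cover $D_i$. Let $\operatorname{pr}$ be the orthogonal projection onto the span of $g_1,\dots,g_n$. Take continuous versions of

$$\xi_i(t)=\mathcal W(f_{i,t}),\qquad\eta_i(t)=\mathcal W(\operatorname{pr}f_{i,t}).$$

The $g_j$ vanish on intervals shorter than $\Delta_n$. Hence (2) gives

$$0\le\mathbb E\xi_i(t)\xi_i(s)\le\log\frac1{|t-s|},\qquad\mathbb E\eta_i(t)^2\le2,\qquad\mathbb E(\eta_i(t)-\eta_i(s))^2\le2|t-s|.\tag{22}$$

Define

$$U_i(\kappa,\lambda)=e^{\kappa\mathcal W(g_i)}\int_0^1\exp\Big(\lambda\xi_i(t)-\frac{\lambda^2}2\mathbb E\xi_i(t)^2+(\kappa-\lambda)\eta_i(t)\Big)dt.\tag{23}$$

By the choice of $\sigma_n$, the vectors of masses in the two models are the same deterministic multiple of $U(\lambda_0,\lambda_0)$ and $U(\lambda_n,\lambda_n)$.

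*Step 2: Changing $\kappa$.* For fixed $\lambda$, the vector $U(\kappa,\lambda)$ is a function, not involving $\kappa$, of $\kappa\mathcal W\circ\operatorname{pr}$ and of the independent remainder of $\mathcal W$. The former is a Gaussian vector of dimension at most $n$, with covariance $\kappa^2$ times the identity. By Pinsker's inequality, the laws of $U(\lambda_0,\lambda_n)$ and $U(\lambda_n,\lambda_n)$ are at distance at most $C\sqrt n\,(\lambda_n-\lambda_0)=C\varepsilon$.

*Step 3: A conditional score for $\lambda$.* Now fix $\kappa=\lambda_0$ and let $\lambda\in[\lambda_0,\lambda_n]$. Let $e_i$ be the $L^2(\pi)$-normalized indicator of the intervals contained in $D_i$ and longer than $\Delta_n/2$. The $e_i$ are orthonormal. Each $e_i$ is orthogonal to all $g_j$, and to $f_{j,t}$ for $j\ne i$. Moreover $\langle f_{i,t},e_i\rangle=\varphi(t)$, for a fixed bounded continuous function $\varphi$ that is positive on $(0,1)$.

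Put $G_i=\mathcal W(e_i)$, and condition on the restriction of $\mathcal W$ to the orthogonal complement of the $e_i$. The prefactor in (23) is then fixed and free of $\lambda$. The integrals become independent variables $u_i(\lambda,G_i)$, where

$$u_i(\lambda,y)=\int_0^1e^{\lambda y\varphi(t)}\beta_i(\lambda,t)\,dt$$

and $\beta_i$ is positive and smooth in $\lambda$. The map $y\mapsto u_i(\lambda,y)$ is an increasing diffeomorphism from $\mathbb R$ onto $(0,\infty)$.

At the point $u_i(\lambda,y)$, the density of $u_i(\lambda,G_i)$ is a constant multiple of $e^{-y^2/2}/\partial_yu_i$. Differentiate its logarithm in $\lambda$, holding that point fixed. The resulting score is $yv_i-\partial_yv_i$, where $v_i=\partial_\lambda u_i/\partial_yu_i$. Since $0\le\partial_y^2u_i\le C\partial_yu_i$, its absolute value is at most

$$C(1+|y|)\,\frac{|\partial_\lambda u_i|+|\partial_\lambda\partial_yu_i|}{\partial_yu_i}.\tag{24}$$

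*Step 4: The score is bounded in $L^2$.* We evaluate (24) at $y=G_i$ and take unconditional expectations. Then $u_i$ is the integral in (23), and $\partial_yu_i$ is the same integral with an extra factor $\lambda\varphi(t)$. Both are entire functions of $\lambda$.

Fix $\alpha\in(\lambda_0^2,1/2)$. For complex $\lambda$ with $|\lambda|^2\le\alpha$, expand the fourth moments as integrals of Gaussian exponential moments. The diagonal terms in $\xi_i$ cancel against the normalization. All covariances involving $\eta_i$ are bounded by (22), because $\mathbb E\xi_i(t)\eta_i(s)=\mathbb E\eta_i(t)\eta_i(s)$. Thus

$$\mathbb E|u_i|^4+\mathbb E|\partial_yu_i|^4\le C\int_{[0,1]^4}\prod_{a<b}|t_a-t_b|^{-\alpha}\,dt.$$

By the arithmetic–geometric mean inequality, the integrand is at most $\frac14\sum_a\prod_{b\ne a}|t_a-t_b|^{-2\alpha}$, which is integrable. Cauchy's formula then bounds the numerator of (24) in $L^4$.

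For the denominator, when $\lambda$ is real,

$$\partial_yu_i\ge c\,e^{-\sup|\eta_i|}\int_{1/4}^{3/4}\exp\Big(\lambda\xi_i(t)-\frac{\lambda^2}2\mathbb E\xi_i(t)^2\Big)dt.$$

By (22), Dudley's bound and Gaussian concentration, $e^{\sup|\eta_i|}$ is bounded in $L^{16}$.

The last integral is a conditional expectation of its limit as $l\to0$. By (9), that limit is at least $\frac14Z\exp(-\operatorname{osc}\omega^{\mathcal B})$. Here $Z$ is as in Lemma 2, and $\mathcal B$ consists of the intervals of length at least $\Delta_n/4$ with an endpoint in $D_i$. The two factors are independent, and $\pi(\mathcal B)\le8$. Lemmas 1 and 2 with $P=16$, together with Jensen's inequality, bound the reciprocal of the integral in $L^{16}$.

Hence $\|1/\partial_yu_i\|_8\le C$. By Hölder's inequality, (24) is bounded in $L^2$.

*Step 5: Conclusion.* Let $\mathcal F_i(\lambda)$ be the conditional Fisher information of $u_i(\lambda,G_i)$. Step 4 shows that $\mathbb E\mathcal F_i(\lambda)\le C$. Squared Hellinger distance is jointly convex, and subadditive over products. Between the laws of $U(\lambda_0,\lambda_0)$ and $U(\lambda_0,\lambda_n)$ it is therefore at most

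$$\frac{\lambda_n-\lambda_0}4\sum_{i=1}^n\int_{\lambda_0}^{\lambda_n}\mathbb E\mathcal F_i(\lambda)\,d\lambda\le C\varepsilon^2.$$

Their total variation distance is thus at most $C\varepsilon$. With Step 2, this completes the proof. ∎

### 5.5. Proof of Theorem 5

Put $D(q)=-\psi(q)-\psi'(0)q(q-1)$. By Theorems 2 and 3, the error of $\widehat h_n$ is negligible compared with $\sqrt{V_n(q_j)}$. Hence

$$\frac{D_n(q_j)-D(q_j)}{\sqrt{V_n(q_j)}}\overset{\mathcal L}{\longrightarrow}\mathcal N(0,1),\qquad j=1,2.$$

If $F=0$, then $D$ vanishes identically, and a union bound gives the level.

If $F\ne0$, then

$$D^{(4)}(q)=-\int v^4e^{qv}F(dv)<0$$

on the interior of the domain of $\psi$, which contains $0$, $1$, $q_1$ and $q_2$. By Rolle's theorem, $D$ has at most four zeros there, counted with multiplicity. Since $D(0)=D'(0)=D(1)=0$, it cannot vanish at both $q_1$ and $q_2$. As $V_n(q_j)\to0$ in probability, the power tends to $1$. ∎
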